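\documentclass[reqno, 11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\op}{\operatorname}
\newcommand{\R}{\mathbb R}
\newcommand{\bH}{\mathbb H}
\newcommand{\bS}{\mathbb S}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\La}{\Lambda}
\newcommand{\Gr}{\Gamma_\rho}
\newcommand{\so}{\op{SO}^\circ}
\newcommand{\Mob}{\op{M\ddot{o}b}}
\newcommand{\Ad}{\op{Ad}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\Us}{\Upsilon_\rho^*}

\begin{document}

\title[Rigidity of Kleinian groups via density points]{Rigidity of Kleinian groups via density points: an elementary proof of the Kim--Oh criterion}
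\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f:\La\to\bS^m$ be the boundary map of an isomorphism between Zariski dense convex cocompact subgroups of $\so(n+1,1)$ and $\so(m+1,1)$, where $n,m\ge2$, and assume that the limit set $\La$ admits a doubly stable circle. Kim and Oh proved that, unless $f$ is M\"obius, the circular slices of $\La$ which $f$ sends into proper spheres cover a null set for the Hausdorff measure of $\La$. Their proof rests on the ergodic theory of higher rank Anosov groups. We give an elementary proof, which consists of rescaling at a density point and differentiating an inversion. It applies without change to all boundary maps of groups of divergence type.
\end{abstract}

\maketitle

\section{Introduction}

Fix $n,m\ge 2$, and view $\so(n+1,1)$ as the group of orientation-preserving isometries of the hyperbolic space $\bH^{n+1}$, acting on $\bS^n=\partial\bH^{n+1}$ by M\"obius transformations. Consider a Zariski dense discrete subgroup $\Ga<\so(n+1,1)$, with limit set $\La\subset\bS^n$ and ordinary set $\Omega=\bS^n-\La$, and a discrete faithful representation
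$$\rho:\Ga\to\so(m+1,1)$$
with Zariski dense image. A \emph{boundary map} for $\rho$ is a $\rho$-equivariant continuous injection $f:\La\to\bS^m$. When $\Ga$ and $\rho(\Ga)$ are convex cocompact, there is exactly one boundary map \cite{Tukia_iso}, and by Sullivan \cite{Sullivan} the Hausdorff measure $\cH^\delta$ of dimension $\delta=\dim_H\La$ satisfies
\begin{equation}\label{sullivan}
0<\cH^\delta(\La)<\infty .
\end{equation}

Kim and Oh showed that one can tell whether $\rho$ is a conjugation from the size of the set
$$
\La_f:=\bigcup\left\{C\cap\La:\begin{matrix} C\subset\bS^n\text{ is a circle, and}\\ f(C\cap\La)\text{ lies on a proper sphere of }\bS^m\end{matrix}\right\}.
$$
The purpose of this paper is to give a simpler proof of their theorem.

\begin{theorem}[Kim--Oh {\cite[Theorem 1.1]{KO}}]\label{main}
Assume that $\Ga$ and $\rho(\Ga)$ are Zariski dense and convex cocompact, and that $\Omega$ has two or more components. Then
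$$\text{either}\quad\La_f=\La\quad\text{or}\quad\cH^\delta(\La_f)=0 .$$
If $\La_f=\La$, then $n=m$ and there is $g\in\Mob(\bS^n)$ such that $f=g|_\La$ and $\rho(\ga)=g\ga g^{-1}$ for all $\ga\in\Ga$.
\end{theorem}

As in \cite{KO}, the hypothesis on $\Omega$ serves only to produce one circle of the following kind, and we prove the theorem whenever such a circle exists (Theorem \ref{main2}).

\begin{definition}[\cite{KO_top}, \cite{KO}]
A circle $C\subset\bS^n$ is \emph{$\La$-doubly stable} if the set
$\limsup(C_k\cap\La)=\bigcap_{j}\overline{\bigcup_{k\ge j}(C_k\cap\La)}$
has at least two points whenever $C_k$ are circles with $C_k\to C$.
\end{definition}

A topological form of Theorem \ref{main} for $n=m=2$ first appeared in \cite{KO_top}; see \cite[Section 5]{Oh} for a survey. The only earlier proof of Theorem \ref{main} that we know is the one in \cite{KO}. It treats the self-joining
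$$\Gr=\{(\ga,\rho(\ga)):\ga\in\Ga\}<\so(n+1,1)\times\so(m+1,1)$$
as an Anosov subgroup and combines three substantial results: the classification of conformal measures by Lee--Oh \cite{LO}, the ergodicity of directional flows by Burger--Landesberg--Lee--Oh \cite{BLLO}, and the minimality theorem of Guivarc'h--Raugi \cite{GR}.

We invoke none of these results, and no flow or ergodic theorem appears. Besides \eqref{sullivan} and the basic structure of the M\"obius group, the proof needs only the three classical facts listed at the start of section \ref{sec.min}. It also recovers the topological version and the divergence type version in \cite{KO}, the latter without the assumption that $\rho$ is quasi-isometric (Theorem \ref{general}).

\subsection*{On the proof of Theorem \ref{main}}
We keep the setting of Kim and Oh. If $\rho$ is not a conjugation, then $\Gr$ is Zariski dense, and we let it act on pairs $(C,S)$ of a circle in $\bS^n$ and a codimension one sphere in $\bS^m$. Let $Z_f$ be the closure of the set of pairs with $f(C\cap\La)\subset S$. In \cite{KO} one follows the orbit of a single generic pair, and this is what calls for ergodicity. We move a whole family of nearby pairs at once. Suppose that $\cH^\delta(\La_f)>0$.
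\begin{enumerate}
\item Rescaling at a density point turns nearby circles into parallel lines, and nearby spheres into parallel hyperplanes. So $Z_f$ contains a parallel family passing through all points of the graph of $f$. The rates of rescaling in $\bS^n$ and $\bS^m$ never have to be compared.
\item Then $Z_f$ contains all such families, because $\Gr$ acts minimally on their directions. Minimality comes from the fact that the derivative of an inversion is a multiple of a reflection.
\item Hence $Z_f$ contains pairs with $C$ close to a doubly stable circle and $S$ arbitrarily small, which contradicts the injectivity of $f$.
\end{enumerate}

Rescaling at a conical limit point is a classical device in rigidity; see Tukia \cite{Tukia_diff}, and compare (1) with McMullen's treatment of invariant line fields \cite[Chapter 2]{McMullen}. The minimality in (2) is a special case of \cite[Theorem 2]{GR}. Our direct proof of it is a concrete form of Brin's transitivity group argument \cite{Brin}, and it uses the algebraicity of compact groups as Winter does in \cite{Winter}. In (3) we apply minimality to secant directions of $\La$, an idea taken from Maucourant--Schapira \cite[Proposition 3.6]{MS} and \cite[Theorem 3.1]{KO}.

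\subsection*{Organization}
Section \ref{sec.min} proves minimality. Section \ref{sec.pairs} contains the rescaling argument, and section \ref{sec.stable} the obstruction coming from a doubly stable circle. Theorem \ref{main} and its extensions are deduced in section \ref{sec.proof}.

\section{Self-joinings and minimality}\label{sec.min}

From now on $\Ga<G_1=\so(n+1,1)$ is any Zariski dense discrete subgroup, $\rho:\Ga\to G_2=\so(m+1,1)$ is discrete and faithful with Zariski dense image, and $f$ is a boundary map for $\rho$. We put $G=G_1\times G_2$ and
$$\hat x=(x,f(x)),\qquad \La_\rho=\{\hat x:x\in\La\}\subset\bS^n\times\bS^m .$$
The set $\La_\rho$ is compact and $\Gr$-invariant, and distinct points of $\La_\rho$ differ in both coordinates. We will use the following facts.

\begin{itemize}
\item[(F1)] The set $\La$ is perfect, $\Ga$ acts minimally on it, and the pairs $(\ga^-,\ga^+)$ of repelling and attracting fixed points of loxodromic elements $\ga\in\Ga$ are dense in $\La\times\La$. This holds for every non-elementary discrete group \cite[Section 2]{Tukia_conv}.
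\item[(F2)] A compact group of real matrices is the common zero set of a family of real polynomials in the matrix entries \cite[Chapter 3, Section 4]{OV}.
\item[(F3)] If $\nu$ is a finite Borel measure on a Euclidean space and $A$ is a Borel set, then $\nu$-almost every $\xi\in A$ is a density point, that is, $\nu(B(\xi,r)-A)/\nu(B(\xi,r))\to0$ as $r\to0$ \cite[Corollary 2.14]{Mattila}.
\end{itemize}

\subsection*{Zariski density}
The next lemma goes back to Dal'Bo--Kim \cite{DK}. We include the standard proof (cf.\ \cite{KO_top}).

\begin{lemma}\label{goursat}
If $\Gr$ is not Zariski dense in $G$, then $n=m$ and there is $g\in\Mob(\bS^n)$ such that $f=g|_\La$ and $\rho(\ga)=g\ga g^{-1}$ for all $\ga\in\Ga$.
\end{lemma}

\begin{proof}
Let $\fh\subsetneq\fg_1\oplus\fg_2$ be the Lie algebra of the Zariski closure $H$ of $\Gr$. The projection of $\fh$ to $\fg_i$ and the intersection $\fh\cap\fg_i$ are normalized by a Zariski dense subgroup of $G_i$, so they are ideals of the simple algebra $\fg_i$. The projections are non-zero, since $H$ has finitely many components and has infinite image in $G_i$. Thus both projections are onto, and both intersections are zero because $\fh$ is proper. So $\fh$ is the graph of an isomorphism $\phi:\fg_1\to\fg_2$, and $\phi\circ\Ad\ga=\Ad\rho(\ga)\circ\phi$ for all $\ga\in\Ga$. In particular $n=m$. Every automorphism of $\mathfrak{so}(n+1,1)$ has the form $\Ad g$ with $g\in\Mob(\bS^n)$, and $\Ad$ is faithful, so $\rho(\ga)=g\ga g^{-1}$.

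Given a loxodromic $\ga\in\Ga$, pick $x\in\La$ with $x\ne\ga^-$ and $f(x)\ne g\ga^-$. Letting $k\to\infty$ in $f(\ga^kx)=g\ga^kg^{-1}f(x)$ gives $f(\ga^+)=g\ga^+$. By (F1), $f=g|_\La$.
\end{proof}

\subsection*{Minimality on tangent directions}
Let $\cB$ be the compact space of triples $(x,\ell,P)$, where $x\in\La$, $\ell$ is a line in $\mathsf T_x\bS^n$, and $P$ is a hyperplane in $\mathsf T_{f(x)}\bS^m$, both through the origin. The group $\Gr$ acts on $\cB$ by derivatives. For $E\subset\cB$, we write $E_x$ for the fiber of $E$ over $x$.

A \emph{chart at} $b\in\La$ is a pair of M\"obius identifications $\bS^n=\R^n\cup\{\infty\}$ and $\bS^m=\R^m\cup\{\infty\}$ under which $\hat b=(\infty,\infty)$. For $x\in\La-\{b\}$ we then have $\hat x\in\R^n\times\R^m$, so the chart identifies $\cB_x$ with the fixed space
$$\cD=\{(\ell,P):\ell\subset\R^n\text{ a line},\ P\subset\R^m\text{ a hyperplane, both through }0\}.$$

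\begin{theorem}\label{minimal}
If $\Gr$ is Zariski dense, then it acts minimally on $\cB$.
\end{theorem}

\begin{proof}
Let $E\subset\cB$ be non-empty, closed and invariant. By (F1), all its fibers are non-empty.

\medskip
\noindent{\bf Step 1:} \emph{In a chart at $b$, the fibers $E_x$, $x\ne b$, are all the same subset of $\cD$.}

Fix $a\in\La$ and $\tau\in E_a$. For $b,c\in\La$ with $b\ne a,c$, let $\tau_{b,c}\in\cB_c$ be the translate of $\tau$ from $\hat a$ to $\hat c$ in a chart at $b$. Two charts at $b$ differ by affine maps, so $\tau_{b,c}$ is well defined, and it depends continuously on $(b,c)$. We have to show that $\tau_{b,c}\in E$. As $E$ is closed, by (F1) we may assume that $(b,c)=(\ga^-,\ga^+)$ for a loxodromic $\ga\in\Ga$.

Take a chart at $b$ with $\hat c=(0,0)$, and write $\tau=(a,\ell,P)$. Both $\ga$ and $\rho(\ga)$ fix $0$ and $\infty$, so they are scalar multiples of orthogonal maps $O_1$ and $O_2$. By compactness, $(O_1^k,O_2^k)$ tends to the identity along some sequence $k\to+\infty$. Along this sequence,
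$$(\ga,\rho(\ga))^k\tau=(\ga^ka,\,O_1^k\ell,\,O_2^kP)\longrightarrow(c,\ell,P)=\tau_{b,c}.$$
Hence $\tau_{b,c}\in E$.

\medskip
\noindent{\bf Step 2:} \emph{Comparison of two charts.}

Fix distinct $b,c\in\La$ and a chart at $b$ with $\hat c=(0,0)$. Composing it with the inversion $u\mapsto u/|u|^2$ in both factors gives a chart at $c$. Let $F,F'\subset\cD$ be the common fibers of $E$ in these two charts. The derivative of the inversion at $u$ is $|u|^{-2}R_u$, where $R_u=I-2uu^{t}/|u|^2$ is the reflection in $u^\perp$. Therefore
\begin{equation}\label{reflect}
(R_x,R_{f(x)})F=F'\qquad\text{for all }x\in\La-\{b,c\}.
\end{equation}

The set $L=\{h\in\op O(n)\times\op O(m):hF=F'\}$ is a coset of the stabilizer of the closed set $F$, so by (F2) it is cut out by polynomials. Let $Q$ be one of them, and fix $x\in\La$. The function
$$(g_1,g_2)\mapsto Q(R_{g_1x},R_{g_2f(x)})$$
is rational and has no poles on the Zariski open subset of $G$ where $g_1x$ and $g_2f(x)$ differ from $0$ and $\infty$. By \eqref{reflect} it vanishes at all points of $\Gr$ in this subset, so it vanishes identically. Since $G$ is transitive on $\bS^n\times\bS^m$, we obtain
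$$(R_u,R_w)F=F'\qquad\text{for all non-zero }u\in\R^n,\ w\in\R^m .$$
Any line is carried to any other by some reflection, and so is any hyperplane. As $F\ne\emptyset$, it follows that $F'=\cD$. Thus $E_x=\cB_x$ for all $x\ne c$. Since $c$ was arbitrary, $E=\cB$.
\end{proof}

\section{Invariant sets of circle-sphere pairs}\label{sec.pairs}

Let $\Upsilon$ be the manifold of pairs $Y=(C,S)$, with $C\subset\bS^n$ a circle and $S\subset\bS^m$ a codimension one sphere. Convergence in $\Upsilon$ is Hausdorff convergence. We identify $Y$ with the set $C\times S$ and put
$$\Us=\{Y\in\Upsilon:\#(Y\cap\La_\rho)\ge2\}.$$
For $Z\subset\Upsilon$, let
$$\La(Z)=\{x\in\La:\hat x\in Y\text{ for some }Y\in Z\}.$$
This set is compact if $Z$ is compact, and hence Borel if $Z$ is closed.

Fix $o\in\bH^{n+1}$, the center of the ball model. A point $\xi\in\La$ is \emph{conical} if an unbounded subset of the ray from $o$ to $\xi$ lies within bounded distance of $\Ga o$. By a \emph{conical conformal measure} we mean a non-zero finite Borel measure $\nu$ on $\La$ for which almost every point is conical and, for some $\alpha\ge0$,
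\begin{equation}\label{conformal}
\nu(\ga B)=\int_B|\ga'|^\alpha\,d\nu\qquad\text{for all }\ga\in\Ga\text{ and all Borel sets }B .
\end{equation}
Here $|\ga'|$ is the derivative in the spherical metric. The support of $\nu$ is $\Ga$-invariant, so it equals $\La$.

The goal of this section is the following theorem.

\begin{theorem}\label{closure}
Suppose that $\Gr$ is Zariski dense, and let $\nu$ be a conical conformal measure. If $Z\subset\Upsilon$ is closed and $\Gr$-invariant and $\nu(\La(Z))>0$, then $Z\supset\Us$.
\end{theorem}

Throughout the section we identify $\bS^n$ and $\bS^m$ with $\R^n\cup\{\infty\}$ and $\R^m\cup\{\infty\}$ by stereographic projection, and write $d_t$ for the dilation $u\mapsto tu$.

\subsection*{Density points}
Call a subset $A\subset\La$ \emph{expandable} if, for every $\varepsilon>0$, there are infinitely many $\ga\in\Ga$ such that $\ga A$ is $\varepsilon$-dense in $\La$. The following is the usual bounded distortion argument.

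\begin{lemma}\label{expand}
If $\nu$ is a conical conformal measure, then every Borel set $A\subset\La$ with $\nu(A)>0$ is expandable.
\end{lemma}

\begin{proof}
By (F3), $A$ has a conical density point. After a rotation we may assume that it is $0$. The ray from $o$ to $0$ is $\{d_ro:0<r\le1\}$, so there are $r_k\to0$ and $\ga_k\in\Ga$ such that $h_k=\ga_kd_{r_k}$ is bounded in $G_1$. Passing to a subsequence, we may assume that $h_k\to h$ and that the $\ga_k$ are distinct. Since $\La$ is compact, it suffices to show that each open set $W$ meeting $\La$ meets $\ga_kA$ for all large $k$.

As $\La$ is perfect, we may shrink $W$ so that $h(\infty)\notin\overline W$. Then there is a closed ball $B\subset\R^n$ centered at $0$ such that, for large $k$,
$$W\subset h_kB=\ga_kB_k,\qquad\text{where }B_k=r_kB .$$
The spherical and Euclidean metrics are comparable on $B$, and $\ga_k=h_kd_{1/r_k}$ with $h_k$ bounded. Hence $\sup_{B_k}|\ga_k'|\le M\inf_{B_k}|\ga_k'|$ with $M$ independent of $k$. By \eqref{conformal},
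$$\nu(W-\ga_kA)\le\nu(\ga_k(B_k-A))\le M^\alpha\,\nu(\ga_kB_k)\,\frac{\nu(B_k-A)}{\nu(B_k)} .$$
The right side tends to $0$, because $\nu$ is finite and the $B_k$ are spherical caps centered at the density point and shrinking to it. Since $\nu(W)>0$, the set $W$ meets $\ga_kA$ for large $k$.
\end{proof}

\subsection*{Pencils}
Given $\tau=(x,\ell,P)\in\cB$ and $y\in\La-\{x\}$, there is a unique pair $Y(\tau,y)\in\Upsilon$ which contains $\hat x$ and $\hat y$ and is tangent to $(\ell,P)$ at $\hat x$. It depends continuously and equivariantly on $(\tau,y)$. We call
$$\{Y(\tau,y):y\in\La-\{x\}\}$$
the \emph{pencil} of $\tau$. The union of all pencils is $\Us$. In a chart at $x$, the pencils of the elements of $\cB_x$ are exactly the parallel families
$$\{\hat y+V:y\in\La-\{x\}\},\qquad V\in\cD,$$
where $\infty$ is added to each line and hyperplane.

\begin{proposition}\label{zoom}
Suppose that $\Gr$ is Zariski dense. Let $Z\subset\Upsilon$ be closed and $\Gr$-invariant, and let $Y_0\in Z$. If $\La(U)$ is expandable for every compact neighborhood $U$ of $Y_0$ in $Z$, then $Z\supset\Us$.
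\end{proposition}

\begin{proof}
The set of $\tau\in\cB$ whose pencil lies in $Z$ is closed and $\Gr$-invariant. By Theorem \ref{minimal}, it is therefore enough to find one pencil in $Z$.

Take compact neighborhoods $U_k\subset Z$ shrinking to $Y_0$, and distinct $\ga_k\in\Ga$ such that $\ga_k\La(U_k)$ is $1/k$-dense in $\La$. Use the Cartan decomposition in each factor to write
$$g_k:=(\ga_k,\rho(\ga_k))=p_ka_kq_k,\qquad a_k=(d_{s_k},d_{t_k}),$$
with $p_k,q_k\in\op{SO}(n+1)\times\op{SO}(m+1)$ and $s_k,t_k\ge1$. Since $\Ga$ is discrete and $\rho$ is discrete and faithful, $s_k\to\infty$ and $t_k\to\infty$. We may assume that $p_k\to p$ and $q_k\to q$.

For all but at most two $x\in\La$, neither coordinate of $q\hat x$ is $0$, and then $g_k\hat x\to p(\infty,\infty)$. Hence $p(\infty,\infty)=\hat c$ for some $c\in\La$. In other words, $p^{-1}$ is a chart at $c$.

Now let $y\in\La-\{c\}$. By the choice of $\ga_k$, there are $Y_k\in U_k$ and $x_k\in\La$ with $\hat x_k\in Y_k$ and $\ga_kx_k\to y$. As $f$ is continuous, $g_k\hat x_k\to\hat y$. So the points $z_k=q_k\hat x_k\in q_kY_k$ satisfy
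$$a_kz_k\longrightarrow p^{-1}\hat y\in\R^n\times\R^m,$$
and consequently $z_k\to(0,0)$. Since $q_kY_k\to qY_0$, the pair $qY_0$ passes through $(0,0)$. Let $V\in\cD$ consist of its tangent line and tangent hyperplane there. Note that $V$ does not depend on $y$.

The circle and the sphere of $q_kY_k$ have Euclidean radii bounded away from zero (possibly infinite), and their tangent spaces at $z_k$ converge to $V$. Applying $a_k$ preserves the directions of the tangent spaces and multiplies the radii by $s_k$ and $t_k$. Thus $a_kq_kY_k\to p^{-1}\hat y+V$, and so
$$p\,(p^{-1}\hat y+V)=\lim_{k\to\infty}g_kY_k\in Z .$$
As $y$ runs over $\La-\{c\}$, these pairs form a pencil.
\end{proof}

\begin{proof}[Proof of Theorem \ref{closure}]
There is $Y_0\in Z$ such that $\nu(\La(U))>0$ for every compact neighborhood $U$ of $Y_0$ in $Z$. Otherwise $Z$, being second countable, would be covered by countably many sets $U$ with $\nu(\La(U))=0$, and $\La(Z)$ would be null. Now apply Lemma \ref{expand} and Proposition \ref{zoom}.
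\end{proof}

\section{Doubly stable circles}\label{sec.stable}

Define
$$Z_f=\overline{\{(C,S)\in\Upsilon:f(C\cap\La)\subset S\}} .$$
This is a closed $\Gr$-invariant subset of $\Upsilon$. Every proper sphere lies in one of codimension one, so
\begin{equation}\label{contain}
\La_f\subset\La(Z_f).
\end{equation}
The following variant of \cite[Theorem 4.1]{KO} uses small spheres in place of a sphere touching $f(C\cap\La)$ at a single point.

\begin{theorem}\label{obstruction}
If $\Gr$ is Zariski dense and some circle is $\La$-doubly stable, then $Z_f$ does not contain $\Us$.
\end{theorem}

\begin{proof}
View $\bS^n$ as the unit sphere in $\R^{n+1}$. Consider the set of all $(x,\ell,P)\in\cB$ for which there are points $x_k\ne y_k$ of $\La$ with
\begin{equation}\label{secant}
x_k\to x,\qquad y_k\to x,\qquad \R(x_k-y_k)\to\ell .
\end{equation}
This set is non-empty because $\La$ is infinite and compact, closed by a diagonal argument, and invariant because M\"obius transformations are smooth. By Theorem \ref{minimal}, it is all of $\cB$.

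Let $C$ be $\La$-doubly stable. Choose $x\in C\cap\La$ and $z\in C-\{x\}$, and take $x_k,y_k$ as in \eqref{secant} with $\ell=\mathsf T_xC$. The plane through $x_k,y_k,z$ converges to the plane of $C$, so the circle $C_k$ through these three points converges to $C$. Let $S_k$ be the boundary of the smallest spherical cap containing $f(x_k)$ and $f(y_k)$. Then $(C_k,S_k)\in\Us$, and $S_k$ shrinks to the point $f(x)$.

Suppose that $\Us\subset Z_f$. Moving $(C_k,S_k)$ by less than $1/k$, we get pairs $(C_k',S_k')$ with
$$f(C_k'\cap\La)\subset S_k',\qquad C_k'\to C,\qquad S_k'\to\{f(x)\}.$$
Since $f$ is continuous and injective, $\limsup(C_k'\cap\La)\subset\{x\}$. This contradicts the double stability of $C$.
\end{proof}

We also need the following part of \cite[Lemma 4.2]{KO}.

\begin{lemma}\label{disconnected}
A circle $C$ which meets two components of $\Omega$ is $\La$-doubly stable.
\end{lemma}

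\begin{proof}
Choose two points of $C$ in different components of $\Omega$. They divide $C$ into closed arcs $I$ and $J$ with $I\cap J\cap\La=\emptyset$. If $C_k\to C$, we can write $C_k=h_kC$ with $h_k\to e$ in $G_1$. For large $k$, each of the arcs $h_kI$ and $h_kJ$ joins two different components of $\Omega$, and so meets $\La$. Hence $\limsup(C_k\cap\La)$ meets both of the disjoint sets $I\cap\La$ and $J\cap\La$.
\end{proof}

\section{Rigidity of the boundary map}\label{sec.proof}

By Lemma \ref{disconnected}, Theorem \ref{main} follows from the next statement, which is \cite[Theorem 5.1]{KO}.

\begin{theorem}\label{main2}
Assume that $\Ga$ and $\rho(\Ga)$ are Zariski dense and convex cocompact, and that some circle is $\La$-doubly stable. Then either $\La_f=\La$ or $\cH^\delta(\La_f)=0$. If $\La_f=\La$, then $n=m$ and there is $g\in\Mob(\bS^n)$ such that $f=g|_\La$ and $\rho(\ga)=g\ga g^{-1}$ for all $\ga\in\Ga$.
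\end{theorem}

\begin{proof}
The measure $\nu=\cH^\delta|_\La$ is finite and non-zero by \eqref{sullivan}, and it satisfies \eqref{conformal} with $\alpha=\delta$ by change of variables. Every limit point of a convex cocompact group is conical. So $\nu$ is a conical conformal measure.

Suppose that $\cH^\delta(\La_f)>0$, as is the case when $\La_f=\La$. Then $\nu(\La(Z_f))>0$ by \eqref{contain}. If $\Gr$ were Zariski dense, Theorem \ref{closure} would give $Z_f\supset\Us$, contrary to Theorem \ref{obstruction}. So $\Gr$ is not Zariski dense, and Lemma \ref{goursat} gives $n=m$ and the required $g$. Since $g$ maps circles to circles, $\La_f=\La$.
\end{proof}

\subsection*{Versions without convex cocompactness}
Convex cocompactness was used only to see that $\cH^\delta|_\La$ is a conical conformal measure. Recall that $\Ga$ is of \emph{divergence type} if its Poincar\'e series diverges at the critical exponent. In that case the Patterson--Sullivan measure gives full mass to the conical points \cite[Th\'eor\`eme 1.7]{Roblin}.

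\begin{theorem}\label{general}
Let $\Ga$, $\rho$ and $f$ be as in section \ref{sec.min}. Assume that some circle is $\La$-doubly stable and that $f$ is not the restriction of a M\"obius transformation of $\bS^n$. Then:
\begin{enumerate}
\item $\La_f$ is null for every conical conformal measure, and in particular for the Patterson--Sullivan measure if $\Ga$ is of divergence type;
\item $\La_f$ is meager in $\La$, and in particular has empty interior.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{goursat}, $\Gr$ is Zariski dense, so $Z_f\not\supset\Us$ by Theorem \ref{obstruction}. Now (1) follows from Theorem \ref{closure} and \eqref{contain}.

For (2), note that a set $A$ with non-empty interior in $\La$ is expandable. Indeed, by (F1) its interior contains $\ga^-$ for some loxodromic $\ga\in\Ga$. The sets $\La-\ga^kA$ then lie in arbitrarily small neighborhoods of $\ga^+$ for large $k$, and $\ga^+$ is not isolated in $\La$. By Proposition \ref{zoom}, each point of $Z_f$ therefore has a compact neighborhood $U$ such that the compact set $\La(U)$ has empty interior. Countably many such $U$ cover $Z_f$, so $\La(Z_f)$ is meager.
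\end{proof}

Part (1) contains \cite[Theorem 5.5]{KO}, where $\rho$ is assumed to be quasi-isometric and the proof uses \cite{Kim}. Part (2) contains \cite[Theorem 5.3]{KO}, whose proof uses \cite{CS}.

\end{document}
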